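\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathbb V}
\newcommand{\U}{\mathbf U}
\newcommand{\Ui}{\mathbf U^{\imath}}
\newcommand{\B}{\mathfrak B}
\newcommand{\Hy}{\mathscr H}
\newcommand{\LL}{\mathcal L}
\newcommand{\ipsi}{\psi_{\imath}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ba}{\mathbf a}

\begin{document}
\title[$\imath$Canonical bases via $q$-Brauer algebras]
{$\imath$Canonical bases of types AI and AII via $q$-Brauer algebras}
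\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reconstruct the $\imath$canonical bases on the tensor spaces of types AI and AII from the action of the $q$-Brauer algebra, answering a question of Cui and Shen. In every rank, the canonical bases of the $q$-Brauer algebra give, up to sign, the dual $\imath$canonical basis of the invariant tensors. Every other dual $\imath$canonical basis element is a rescaled partial evaluation of one of these. Conversely, the inverse Kazhdan-Lusztig-Vogan polynomials of $(GL_{2k},Sp_{2k})$, and twisted ones of $(GL_{2k},GL_k\times GL_k)$, occur as coefficients of dual $\imath$canonical bases.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Schur-Jimbo duality \cite{Jim86} relates the two most familiar canonical bases. Frenkel, Khovanov and Kirillov \cite{FKK98} showed that Lusztig's canonical basis of the tensor space $\V^{\otimes n}$ is obtained by letting the Kazhdan-Lusztig basis of the Hecke algebra act on a few explicit vectors. It can therefore be computed without the quasi $R$-matrix.

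For a quantum symmetric pair $(\U,\Ui)$, Bao and Wang \cite{BW18a,BW18b} used the quasi $K$-matrix to define a new bar involution and an $\imath$canonical basis on $\V^{\otimes n}$. When $\U$ is of type $A$ there are three families of such pairs. In type AIII the $\imath$canonical basis is a Kazhdan-Lusztig basis for a Hecke algebra of type $B$, by \cite{BW18a} in the quasi-split case and by \cite{SW23} in general. The other two families, AI and AII, quantize $(\mathfrak{sl}_m,\mathfrak{so}_m)$ and $(\mathfrak{sl}_{2m},\mathfrak{sp}_{2m})$.

In these two types the partner of $\Ui$ is Wenzl's $q$-Brauer algebra \cite{We12}. Cui and Shen \cite{CS23} established the $\imath$Schur dualities and constructed a canonical and a dual canonical basis of this algebra. They asked whether the $\imath$canonical basis of $\V^{\otimes n}$ can be reconstructed from the $q$-Brauer action alone. There is an obstacle which is absent from \cite{FKK98}: the bar involution of $\V^{\otimes n}$ is not determined by the action of the $q$-Brauer algebra on $n$ strands, even if one imposes the expected triangularity (Remark~\ref{rem:fixedn}).

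In this paper we show that the answer is affirmative once additional strands are allowed. Denote by $b_a^*$ the dual $\imath$canonical basis element indexed by a word $a$. The $q$-Brauer algebra on $2k$ strands contains a Hecke module $M_k$ with a basis indexed by perfect matchings $x$. Let $\{G_x\}$ be the part of the Cui-Shen basis lying in $M_k$, where we take their \emph{dual canonical} basis in type AI and their \emph{canonical} basis in type AII. Let $\mathbf v\in\V^{\otimes 2k}$ be the pure tensor \eqref{eq:v}. We prove the following in both types and for every $m$.

\begin{enumerate}
\item Each $\mathbf v\cdot G_x$ is either zero or equal to some $\pm b_a^*$. The words $a$ which occur are explicitly described, and each occurs once (Theorem~\ref{thm:inv}).
\item Every dual $\imath$canonical basis element of every $\V^{\otimes n}$ is, up to a sign and an explicit power of $q$, the coefficient in some $\mathbf v\cdot G_x$ of an explicit word in the last $2k-n$ tensor factors (Theorem~\ref{thm:all}).
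\item Conversely, every coefficient of $G_x$ is, up to a sign and a fixed power of $q$, a coefficient of a dual $\imath$canonical basis element (Theorem~\ref{thm:conv}). These coefficients are inverse Kazhdan-Lusztig-Vogan polynomials in type AI, and differences of two Kazhdan-Lusztig-Vogan polynomials in type AII (Theorem~\ref{thm:KLV}).
\end{enumerate}

By (2), the $q$-Brauer action determines the bar involution, and with it the $\imath$canonical basis. Together with \cite{BW18a,SW23}, this gives a Kazhdan-Lusztig description of the $\imath$canonical bases on tensor spaces for all three families.

Let us indicate the closest earlier work. The module $M_k$ is the motivating example of Rains and Vazirani \cite{RV13}, and its Kazhdan-Lusztig bases were studied by Marberg \cite{Ma16}. Bao and Song \cite[Theorem 3.1]{BS24} proved, for all symmetric pairs of finite type, that $\imath$canonical bases descend to coinvariants. The point of (1) is to identify the basis of invariants with one defined inside the $q$-Brauer algebra. We recognize basis elements by their norms, a method which goes back to Kashiwara and Lusztig (cf. \cite[\S14.2]{Lu94}, \cite[Theorem H]{BW18b}). Shen \cite{Sh26} recently combined this method with a limit in an auxiliary rank to prove positivity in type AI, using half-spin modules of type $D$. Our limit is taken in $m$ itself, and the argument applies equally to type AII, which is not quasi-split. The cup tensors in \S\ref{subsec:cups} are those of Frenkel and Khovanov \cite{FK97}.

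We do not give closed formulas for the sign and the word attached to a matching in (1). Both are read off from the leading term of $\mathbf v\cdot G_x$. We also do not address the positivity conjecture of \cite{CS23}.

The paper is organized as follows. In \S\ref{sec:Brauer} we describe the module $M_k$. In \S\ref{sec:dual} we show that the $\imath$Schur dualities respect the bar involutions. Statements (1), (2) and (3) are proved in \S\ref{sec:inv}, \S\ref{sec:all} and \S\ref{sec:KLV}, respectively.

\section{$q$-Brauer algebras}\label{sec:Brauer}

\subsection{A bar involution}
Let $\A=\Z[q,q^{-1}]$, with $\overline q=q^{-1}$. We treat both types at once, using the following notation:
\[
\begin{array}{c|c|c|c|c}
 & m & N & p & \kappa\\ \hline
\text{AI} & m\ge 2 & m & q & -q\\
\text{AII} & m\ge 1 & 2m & -q^{-1} & -q^2
\end{array}
\]
Note that $p-p^{-1}=q-q^{-1}$. Let $\Hy_n$ be the Hecke algebra of $\mathfrak S_n$ over $\A$. Its generators $H_1,\dots,H_{n-1}$ satisfy the braid relations and $(H_i-q)(H_i+q^{-1})=0$.

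\begin{definition}[\cite{We12}, {\cite[Definition 2.2]{CS23}}]
The $q$-Brauer algebra $\B_n(p,z)$ is generated by $\Hy_n$ and an element $e$, subject to
\begin{gather*}
e^2=\frac{z-z^{-1}}{p-p^{-1}}\,e,\qquad H_1e=eH_1=pe,\qquad eH_2e=ze,\qquad H_ie=eH_i\quad(i>2),\\
H_2H_3H_1^{-1}H_2^{-1}e_{(2)}=e_{(2)}=e_{(2)}H_2H_3H_1^{-1}H_2^{-1},\quad\text{where } e_{(2)}=eH_2H_3H_1^{-1}H_2^{-1}e.
\end{gather*}
\end{definition}

The algebra contains elements $e_{(k)}$ for $2k\le n$, with $e_{(1)}=e$. By \cite[(3.4) and Lemma 2.5]{CS23} they satisfy
\begin{gather}
e_{(k+1)}=\Big(\frac{z-z^{-1}}{p-p^{-1}}\Big)^{1-k}e_{(k)}H_{2k}H_{2k+1}H_{2k-1}^{-1}H_{2k}^{-1}e_{(k)},\label{eq:ek}\\
e_{(k)}H_{2j-1}=pe_{(k)}\quad(j\le k),\qquad e_{(k)}H_{2j}H_{2j-1}=e_{(k)}H_{2j}H_{2j+1}\quad(j<k).\label{eq:rel}
\end{gather}
There is a bar involution on $\B_n(p,z)$ which inverts $p$, $z$ and $H_i$ and fixes every $e_{(k)}$ \cite[Lemmas 3.2--3.3]{CS23}. The standard basis $\{H_d\}$ is indexed by Brauer diagrams. The canonical basis $\{C_d\}$ and the dual canonical basis $\{C_d^*\}$ are bar invariant and unitriangular with respect to it. Their off-diagonal coefficients lie in $p^{-1}\Z[p^{-1}]$ and $p\Z[p]$, respectively \cite[Theorems 3.10--3.11]{CS23}.

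\subsection{Perfect matchings}
Let $X_k$ be the set of perfect matchings of $\{1,\dots,2k\}$, with the natural right action of $\mathfrak S_{2k}$. Put $x_0=\{1,2\}\{3,4\}\cdots\{2k-1,2k\}$. The length $\ell(x)$ is the number of crossing pairs of arcs plus twice the number of nested pairs. A simple reflection $s_i$ fixes $x$ if $\{i,i+1\}$ is an arc of $x$, and otherwise it changes $\ell(x)$ by $\pm1$.

Set $M_k=e_{(k)}\Hy_{2k}\subset\B_{2k}(p,z)$. For $x\in X_k$, let $m_x$ be the standard basis element whose diagram has top row $x_0$ and bottom row $x$. Thus $m_x=e_{(k)}H_w$ for an element $w$ of length $\ell(x)$ with $x_0w=x$.

\begin{lemma}\label{lem:M}
The elements $m_x$ form an $\A$-basis of $M_k$, and
\begin{equation}\label{eq:act}
m_xH_i=\begin{cases}
m_{xs_i}&\text{if }\ell(xs_i)>\ell(x),\\
m_{xs_i}+(q-q^{-1})m_x&\text{if }\ell(xs_i)<\ell(x),\\
p\,m_x&\text{if }xs_i=x.
\end{cases}
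\end{equation}
\end{lemma}

\begin{proof}
Let $M'$ be the cyclic $\Hy_{2k}$-module defined by the relations \eqref{eq:rel}. The proof of \cite[Lemmas 3.6--3.7]{CS23} uses only these relations, so $M'$ is spanned by the elements which map to the $m_x$. These images are linearly independent, hence $M'=M_k$.

The formulas \eqref{eq:act} define a Hecke module which is free on $X_k$ \cite[\S\S4, 7]{RV13}. It is generated by the basis vector indexed by $x_0$, and this vector satisfies \eqref{eq:rel}. The resulting map from $M'$ sends $m_x$ to the basis vector indexed by $x$, so it is an isomorphism.
\end{proof}

In particular $M_k$ does not depend on $z$. It is stable under the bar involution. Hence it has a unique bar-invariant basis of the form
\[
G_x=\sum_y g_{y,x}m_y,\qquad g_{x,x}=1,\qquad g_{y,x}\in q\Z[q]\quad(y\ne x),
\]
where $g_{y,x}=0$ unless $y=x$ or $\ell(y)<\ell(x)$. By uniqueness, $G_x$ is one of the $C_d^*$ in type AI and one of the $C_d$ in type AII.

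Let $(\ ,\ )$ be the bilinear form on $M_k$ for which the $m_x$ are orthonormal. By \eqref{eq:act}, each $H_i$ is self-adjoint.

\section{$\imath$Schur dualities and bar involutions}\label{sec:dual}

\subsection{$\imath$Quantum groups of types AI and AII}
Let $\U=\U_q(\mathfrak{sl}_N)$ over $\Q(q)$, with
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i.
\]
We use the parameters of \cite{BW18b}. In type AI, the subalgebra $\Ui$ is generated by
\[
B_i=F_i+q^{-1}E_iK_i^{-1}\qquad(1\le i<N).
\]
In type AII, it is generated by $E_i,F_i,K_i^{\pm1}$ for odd $i$, together with
\[
B_i=F_i+q\,T_{i-1}T_{i+1}(E_i)K_i^{-1}\qquad(i\text{ even}),
\]
where $T_j=T''_{j,1}$ is Lusztig's automorphism. In both types $\Delta(\Ui)\subset\Ui\otimes\U$. A vector is called \emph{invariant} if $\Ui$ acts on it through the counit $\epsilon$. Weights are ordered in the usual way, so that the $E_i$ raise weights.

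\begin{lemma}\label{lem:low}
Let $L$ be a finite-dimensional $\U$-module of type $1$.
\begin{enumerate}
\item If $\xi\in L$ is invariant and $\mu$ is minimal among the weights of its nonzero components, then the component $\xi_\mu$ is killed by every $F_i$.
\item If $L$ is simple, it is generated over $\Ui$ by a highest weight vector.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $i$, the algebra $\Ui$ contains an element $F_i+R_i$, where $R_i$ is zero or strictly raises weights. For (1), the component of $(F_i+R_i)\xi$ of weight $\mu-\alpha_i$ is $F_i\xi_\mu$. For (2), write $F_i\xi=(F_i+R_i)\xi-R_i\xi$ and use descending induction on weights.
\end{proof}

\subsection{$\imath$Schur dualities}
Let $\V$ be the natural representation. It has a basis $v_1,\dots,v_N$ with $F_iv_i=v_{i+1}$ and $E_iv_{i+1}=v_i$. For a word $a=a_1\cdots a_n$ put $v_a=v_{a_1}\otimes\cdots\otimes v_{a_n}$, and denote its weight by $\wt a$. Let $(\ ,\ )$ be the bilinear form for which the $v_a$ are orthonormal, and let $\LL=\bigoplus_a\Z[q]v_a$. The Hecke algebra acts on the right by
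\begin{equation}\label{eq:H}
v_aH_i=\begin{cases}
v_{as_i}&\text{if }a_i>a_{i+1},\\
v_{as_i}+(q-q^{-1})v_a&\text{if }a_i<a_{i+1},\\
q\,v_a&\text{if }a_i=a_{i+1}.
\end{cases}
\end{equation}
This action commutes with $\U$, and each $H_i$ is self-adjoint. Put
\[
\omega_i=v_i\otimes v_{i+1}-q\,v_{i+1}\otimes v_i,\qquad
\theta_j=\begin{cases}v_j\otimes v_j&\text{in type AI},\\ \omega_{2j-1}&\text{in type AII},\end{cases}\qquad
\iota=\sum_{j=1}^m\kappa^{m-j}\theta_j.
\]
Then $\iota H_1=p\iota$ and $(\iota,\iota)=(1-q^{2N})/(1-q^2)$. Define $\cap:\V^{\otimes n}\to\V^{\otimes(n-2)}$ by $\cap(\xi\otimes\eta)=(\xi,\iota)\eta$ for $\xi\in\V^{\otimes2}$.

For our parameters, the results of Cui and Shen take the following form.

\begin{proposition}[{\cite[Propositions 4.4, 5.3, Theorems 4.6(1), 5.4 and their proofs]{CS23}}]\label{prop:CS}
The tensor $\iota$ is invariant. The formulas \eqref{eq:H} and
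\[
\xi\cdot e=q^{1-N}\iota\otimes\cap(\xi)
\]
define a right action of $\B_n(p,q^N)$ on $\V^{\otimes n}$, which commutes with $\Ui$. The element $e_{(2)}$ acts on $\V^{\otimes4}$ as $e\otimes e$.
\end{proposition}

The relation $eH_2e=q^Ne$ amounts to
\begin{equation}\label{eq:curl}
\cap\big((\iota\otimes\eta)H_2\big)=q^{2N-1}\eta.
\end{equation}
By \eqref{eq:ek} and induction, $e_{(k)}$ acts on $\V^{\otimes2k}$ as $e^{\otimes k}$. Put
\begin{equation}\label{eq:v}
\mathbf v=q^{k(N-1)}\cdot\begin{cases}(v_N\otimes v_N)^{\otimes k}&\text{in type AI},\\ (v_{N-1}\otimes v_N)^{\otimes k}&\text{in type AII}.\end{cases}
\end{equation}
Then $\mathbf v\cdot e_{(k)}=\iota^{\otimes k}$, and we obtain a homomorphism of Hecke modules
\[
\Phi:M_k\longrightarrow\V^{\otimes2k},\qquad \Phi(u)=\mathbf v\cdot u,\qquad \Phi(e_{(k)}h)=\iota^{\otimes k}h.
\]
Since $\Ui$ is a coideal, $\iota^{\otimes k}$ is invariant. Hence so is every vector in the image of $\Phi$.

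\subsection{Dual $\imath$canonical bases}
We recall the properties of the bar involutions which will be needed.

Lusztig's antilinear involution $\psi$ on a tensor product is $\Theta(\psi\otimes\psi)$. Here $\Theta=\sum_{\mu\ge0}\Theta_\mu$, with $\Theta_0=1\otimes1$ and $\Theta_\mu\in\U^-_{-\mu}\otimes\U^+_\mu$ \cite[\S27.3]{Lu94}. The involution $\psi$ preserves weights and fixes $v_i\otimes v_i$ and $\omega_i$. It satisfies $\psi(\xi H_i)=\psi(\xi)H_i^{-1}$ \cite{FKK98}.

The quasi $K$-matrix is a sum $\Upsilon=\sum_{\mu\ge0}\Upsilon_\mu$, with $\Upsilon_0=1$ and $\Upsilon_\mu\in\U^+_\mu$. The map $\ipsi=\Upsilon\psi$ is an antilinear involution of $\V^{\otimes n}$ which preserves $\bigoplus_a\A v_a$. It commutes with the generators $B_i,E_i,F_i$ of $\Ui$, and it intertwines the generators $K_i$ and $K_i^{-1}$ \cite[Theorems D and E]{BW18b}. Finally, on a tensor product we have
\begin{equation}\label{eq:Thetai}
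\ipsi=\Theta^\imath(\ipsi\otimes\psi),\qquad \Theta^\imath=\Delta(\Upsilon)\,\Theta\,(\Upsilon^{-1}\otimes1)\in\prod_{\mu\ge0}\Ui\otimes\U^+_\mu;
\end{equation}
see \cite[\S3]{BW18a} and \cite[Proposition 3.10]{Ko20}.

For $u\in\U^+$, the element $\Delta(u)-u\otimes1$ has its second tensor factors in $\bigoplus_{\mu>0}\U^+_\mu$. It follows that
\begin{equation}\label{eq:last}
\ipsi(\xi\otimes v_j)\in\ipsi(\xi)\otimes v_j+\sum_{i<j}\V^{\otimes n}\otimes v_i\qquad(\xi\in\V^{\otimes n}).
\end{equation}
For distinct words of equal length, write $b\prec a$ if $b_i<a_i$ at the last position $i$ where they differ. The \emph{leading word} of a nonzero vector is the largest word occurring in it. By \eqref{eq:last} and induction, $\ipsi(v_a)-v_a$ involves only words $b\prec a$, and these satisfy $\wt b\ge\wt a$. Lusztig's lemma \cite[Lemma 24.2.1]{Lu94} gives unique $\ipsi$-fixed vectors
\begin{equation}\label{eq:dual}
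b_a^*\in v_a+\sum_{b\prec a,\ \wt b\ge\wt a}q\Z[q]\,v_b.
\end{equation}
They form the \emph{dual $\imath$canonical basis}. Replacing $q\Z[q]$ by $q^{-1}\Z[q^{-1}]$ gives the $\imath$canonical basis. Each of the two bases determines $\ipsi$, and therefore determines the other.

For $\xi\in\V^{\otimes(n+r)}$, define its \emph{partial evaluations} $\xi|_c\in\V^{\otimes n}$ by $\xi=\sum_c\xi|_c\otimes v_c$, where $c$ runs over the words of length $r$.

\begin{lemma}\label{lem:crit}
\begin{enumerate}
\item A $\ipsi$-fixed vector in $q\LL$ is zero. A $\ipsi$-fixed vector in $\pm v_a+q\LL$ equals $\pm b_a^*$.
\item For all words $a$ and $c$ we have $b_{ac}^*|_c=b_a^*$.
\item If $E_ib_{ac}^*=0$, then $E_ib_a^*=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The coefficient of the leading word of a nonzero $\ipsi$-fixed vector is bar invariant, so it does not lie in $q\Z[q]$. For the second assertion, subtract $\pm b_a^*$.

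For (2) and (3) we may assume that $c$ is a single letter $j$. Write $b_{aj}^*=\sum_{l\le j}\xi_l\otimes v_l$. By \eqref{eq:last} the vector $\xi_j$ is $\ipsi$-fixed. It lies in $v_a+q\LL$, so it equals $b_a^*$. Since $\xi_{j+1}=0$, we also have $(E_ib_{aj}^*)|_j=E_i\xi_j$.
\end{proof}

\subsection{Compatibility of the bar involutions}

\begin{proposition}\label{prop:bar}
We have $\ipsi(\iota\otimes\xi)=\iota\otimes\ipsi(\xi)$ and $\ipsi(\xi\cdot u)=\ipsi(\xi)\cdot\overline u$ for $\xi\in\V^{\otimes n}$ and $u\in\B_n(p,q^N)$. In particular, $\Phi(\overline u)=\ipsi(\Phi(u))$ for $u\in M_k$.
\end{proposition}

\begin{proof}
Since $\Upsilon$ commutes with the Hecke algebra, $\ipsi(\xi H_i)=\ipsi(\xi)H_i^{-1}$. Hence $\ipsi$ preserves both eigenspaces of $H_1$ on $\V^{\otimes2}$.

The $p$-eigenspace $L$ is a simple $\U$-module. It contains $\iota$, and its lowest weight vector $\theta_m$ is fixed by $\psi$. So $\ipsi(\iota)-\iota$ is an invariant vector of $L$ whose lowest weight component vanishes. By Lemma~\ref{lem:low}(1) it is zero. As $\iota$ is invariant and $(\epsilon\otimes1)\Theta^\imath=\Upsilon$, formula \eqref{eq:Thetai} gives
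\[
\ipsi(\iota\otimes\xi)=\iota\otimes\Upsilon\psi(\xi)=\iota\otimes\ipsi(\xi).
\]

On $\V^{\otimes2}$, the operators $e$ and $\ipsi e\ipsi$ are $\Ui$-linear. They have image $\Q(q)\iota$ and vanish on the other eigenspace of $H_1$. By Lemma~\ref{lem:low}(2) they are proportional. Both multiply $\iota$ by the bar-invariant scalar $(q^N-q^{-N})/(q-q^{-1})$, so they are equal. The operator $e\otimes1$ commutes with $\Theta^\imath$, hence $e$ commutes with $\ipsi$ on every $\V^{\otimes n}$.

The last assertion holds because $\iota^{\otimes k}$ is $\ipsi$-fixed and $e_{(k)}$ is bar invariant.
\end{proof}

\begin{remark}\label{rem:fixedn}
For a fixed $n$, these properties of the $\B_n$-action do not characterize $\ipsi$. Take type AI with $m\ge4$ and $n=2$. The vectors $\alpha=v_{33}+qv_{44}$ and $\beta=v_{11}+qv_{22}$ are orthogonal to $\iota$. Hence $\phi(\xi)=\xi+q(\xi,\alpha)\beta$ commutes with $H_1$ and $e$. The involution $\phi\ipsi\phi^{-1}$ has the same triangularity as $\ipsi$ and the same compatibility with $\B_2(p,q^N)$. It differs from $\ipsi$, because it fixes the vector $\phi(b_{33}^*)\in v_{33}+q\LL$, which is not $b_{33}^*$.
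\end{remark}

\section{Canonical bases and invariant tensors}\label{sec:inv}

\subsection{Cup tensors}\label{subsec:cups}
Fix $i$. In a word $a$, regard each letter $i$ as a left bracket and each letter $i+1$ as a right bracket, and match the brackets in the usual way. We call $a$ \emph{$i$-ballot} if it has no unmatched letter $i$. Equivalently, every suffix of $a$ contains at least as many letters $i+1$ as letters $i$.

Let $\tau_a$ be the tensor obtained from $v_a$ by placing $\omega_i$ in the two positions of each matched pair. Then
\begin{equation}\label{eq:tau}
\tau_a\in v_a+\sum_{b\prec a}q\Z[q]v_b.
\end{equation}

\begin{lemma}[cf. \cite{FK97}]\label{lem:TL}
The $\tau_a$ with $a$ being $i$-ballot form a basis of $\ker F_i$. Consequently, the leading word of a nonzero vector in $\ker F_i$ is $i$-ballot. The $\tau_a$ for which $a$ has no unmatched bracket form a basis of $\ker E_i\cap\ker F_i$.
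\end{lemma}

\begin{proof}
Consider the words in which the letters other than $i,i+1$ are prescribed, together with their positions. They span a module over $\langle E_i,F_i,K_i^{\pm1}\rangle$ which is a tensor power, say the $r$-th, of the two-dimensional module. The vector $\omega_i$ spans a trivial module. So $\tau_a$ is the image of the tensor formed by the unmatched letters under a module homomorphism.

The stated vectors therefore lie in the stated kernels, and they are linearly independent by \eqref{eq:tau}. Their numbers are $\binom r{\lfloor r/2\rfloor}$ and, for even $r$, the Catalan number indexed by $r/2$. These are the dimensions of the two kernels.
\end{proof}

\begin{definition}
A word is \emph{even} if each letter occurs an even number of times (type AI), or if the letters $2j-1$ and $2j$ occur equally often for every $j$ (type AII). It is \emph{admissible} if it is even and $i$-ballot for all $i$.
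\end{definition}

Read an admissible word from right to left, and record each letter $l$ in row $N+1-l$ of a tableau. This identifies the admissible words of length $2k$ with certain standard tableaux of size $2k$ with at most $N$ rows: those with even rows in type AI, and those with even columns in type AII. If $m\ge k$, the bound on the rows is automatic. In that case the Robinson-Schensted correspondence shows that there are $|X_k|$ admissible words.

\subsection{Asymptotic orthogonality}
Suppose that $\{1,j\}$ is an arc of $x\in X_k$, and let $x'\in X_{k-1}$ be obtained by deleting it. Then $\ell(x)=\ell(x')+j-2$. Moving the right end of the first arc from $2$ to $j$ and using \eqref{eq:act}, we find
\begin{equation}\label{eq:rec}
\Phi(m_x)=\big(\iota\otimes\Phi(m_{x'})\big)H_2H_3\cdots H_{j-1}.
\end{equation}

\begin{lemma}\label{lem:limit}
For $u,u'\in M_k$ we have, in the $q$-adic topology on $\Z((q))$,
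\[
\lim_{m\to\infty}\big(\Phi(u),\Phi(u')\big)=(1-q^2)^{-k}(u,u').
\]
\end{lemma}

\begin{proof}
The $H_i$ are self-adjoint for both forms, and $m_{x_0}$ generates $M_k$. Since the module $M_k$ does not depend on $m$, it suffices to treat $u=m_x$ and $u'=m_{x_0}$.

Put $\lambda_k(u)=(\Phi(u),\iota^{\otimes k})$. The map $\cap$ intertwines $H_i$ with $H_{i-2}$ for $i\ge3$. So \eqref{eq:rec} and \eqref{eq:curl} give
\[
\lambda_k(m_x)=\begin{cases}
\dfrac{1-q^{2N}}{1-q^2}\,\lambda_{k-1}(m_{x'})&\text{if }j=2,\\[2mm]
q^{2N-1}\,\lambda_{k-1}(m_{x'}H_1\cdots H_{j-3})&\text{if }j>2.
\end{cases}
\]
By induction on $k$, the limit is $(1-q^2)^{-k}$ if $x=x_0$, and $0$ otherwise.
\end{proof}

\subsection{The basis of invariant tensors}
For $m\le m'$, we identify the alphabet of rank $m$ with the last $N$ letters of the alphabet of rank $m'$. A word of rank $m$ is then admissible if and only if it is admissible in rank $m'$. The set of admissible words of length $2k$ is the same for all $m\ge k$. We call its elements the \emph{stable} admissible words.

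\begin{theorem}\label{thm:inv}
There are signs $\varepsilon_x$ and a bijection $x\mapsto\ba(x)$ from $X_k$ onto the stable admissible words of length $2k$, both independent of $m$, such that for every $m$
\[
\mathbf v\cdot G_x=\begin{cases}
\varepsilon_x\,b^*_{\ba(x)}&\text{if all letters of $\ba(x)$ belong to the alphabet of rank $m$},\\
0&\text{otherwise}.
\end{cases}
\]
\end{theorem}

\begin{proof}
Write $\Phi_m$ for $\Phi$ in rank $m$. Each $\Phi_m(G_x)$ has coefficients in $\A$, and it is $\ipsi$-fixed by Proposition~\ref{prop:bar}.

Suppose first that $m\ge k$ is large. We have $(G_x,G_y)\in\delta_{xy}+q\Z[q]$. By Lemma~\ref{lem:limit},
\begin{equation}\label{eq:almost}
\big(\Phi_m(G_x),\Phi_m(G_y)\big)\in\delta_{xy}+q\Z[q]\qquad(x,y\in X_k).
\end{equation}
Take $x=y$. The left side is then a sum of squares of Laurent polynomials with integer coefficients. Its terms of lowest degree cannot cancel. So none of these polynomials contains a negative power of $q$, and exactly one has a nonzero constant term, which is $\pm1$. Thus $\Phi_m(G_x)\in\varepsilon_xv_{\ba(x)}+q\LL$ for some sign $\varepsilon_x$ and some word $\ba(x)$. Lemma~\ref{lem:crit}(1) gives $\Phi_m(G_x)=\varepsilon_xb^*_{\ba(x)}$. The words $\ba(x)$ are distinct, by \eqref{eq:almost} with $x\ne y$.

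The Hecke action only rearranges letters, so every word occurring in the image of $\Phi_m$ is even. The vector $b^*_{\ba(x)}$ is invariant. By \eqref{eq:dual}, its smallest weight is $\wt\ba(x)$, and its component of that weight has leading word $\ba(x)$. Lemmas~\ref{lem:low}(1) and \ref{lem:TL} show that $\ba(x)$ is $i$-ballot for all $i$. Hence $\ba(x)$ is admissible. As there are $|X_k|$ admissible words, the map $x\mapsto\ba(x)$ is a bijection.

Now let $m$ be arbitrary, and choose a large $m'\ge m$. Let $\pi$ be the projection from the tensor space of rank $m'$ to that of rank $m$ which kills every word containing one of the additional letters. It commutes with the Hecke action and sends $\iota^{\otimes k}$ to $\iota^{\otimes k}$. Hence $\Phi_m=\pi\Phi_{m'}$, and
\[
\Phi_m(G_x)\in\varepsilon_x\,\pi(v_{\ba(x)})+q\LL,
\]
where $\varepsilon_x$ and $\ba(x)$ are computed in rank $m'$. We conclude by applying Lemma~\ref{lem:crit}(1) in rank $m$. Taking $m\ge k$ shows that $\varepsilon_x$ and $\ba(x)$ do not depend on $m'$.
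\end{proof}

\begin{corollary}\label{cor:FFT}
For every $m$, the kernel of $\Phi$ is spanned by a subset of the basis $\{G_x\}$. The vectors $b_a^*$, for admissible words $a$ of length $2k$, form a basis of the space of invariant vectors in the span of the even words of that length. In type AII this is the space of all invariant vectors in $\V^{\otimes2k}$.
\end{corollary}

\begin{proof}
The first assertion is immediate from Theorem~\ref{thm:inv}.

Let $\xi\ne0$ be an invariant combination of even words, and let $\mu$ be minimal among its weights. By Lemmas~\ref{lem:low}(1) and \ref{lem:TL}, the leading word $a$ of $\xi_\mu$ is admissible. We subtract a multiple of the invariant vector $b_a^*$ so as to remove $v_a$. This affects only words of larger weight, and words of weight $\mu$ which are smaller than $a$. The process therefore terminates.

In type AII an invariant vector is fixed by $K_i$ for odd $i$, so it involves only even words.
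\end{proof}

\begin{corollary}\label{cor:cells}
Let $m\ge k$, and let $\mu$ be the weight of an admissible word of length $2k$. The $\Q(q)$-spans of $\{G_x\mid\wt\ba(x)\ge\mu\}$ and $\{G_x\mid\wt\ba(x)>\mu\}$ are Hecke submodules. Their quotient is isomorphic to the simple Hecke module of lowest weight vectors of weight $\mu$ in $\V^{\otimes2k}$. The isomorphism sends the $\varepsilon_xG_x$ to elements of the ordinary dual canonical basis.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:inv} and \eqref{eq:dual}, the two spans are the preimages under $\Phi$ of the sums of the weight spaces of weights $\ge\mu$ and $>\mu$. So they are submodules.

Let $a$ be admissible of weight $\mu$. The component of $b_a^*$ of weight $\mu$ is $\psi$-fixed and lies in $v_a+q\LL$, so it is an ordinary dual canonical basis element. It is killed by all $F_i$. Taking this component defines an injective homomorphism on the quotient. Both sides have dimension equal to the number of standard tableaux of the corresponding shape, and the target is simple by \cite{Jim86}.
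\end{proof}

In view of \cite{FKK98}, the cells of the basis $\{G_x\}$ are thus Kazhdan-Lusztig cells of type $A$, up to signs of the basis vectors. For earlier work on these cells, see \cite{MZ24,Zh24}.

\begin{example}\label{ex:k2}
Let $k=2$, $x_1=\{1,3\}\{2,4\}$ and $x_2=\{1,4\}\{2,3\}$. Then $G_{x_0}=m_{x_0}$ and $G_{x_1}=m_{x_1}-qm_{x_0}$ in both types.

(1) In type AI we have $G_{x_2}=m_{x_2}-qm_{x_1}$. For $m=2$ we have $\iota=v_{22}-qv_{11}$, and
\begin{align*}
\mathbf v\cdot G_{x_0}&=v_{2222}-qv_{1122}-qv_{2211}+q^2v_{1111}=b^*_{2222},\\
\mathbf v\cdot G_{x_1}&=v_{1122}-qv_{1212}-qv_{2121}+q^2v_{2211}=b^*_{1122},\\
\mathbf v\cdot G_{x_2}&=v_{1212}-qv_{2112}-qv_{1221}+q^2v_{2121}=b^*_{1212}.
\end{align*}

(2) In type AII we have $G_{x_2}=m_{x_2}-qm_{x_1}+q^2m_{x_0}$. For $m=1$, the three images are $b^*_{1212}$, $b^*_{1122}$ and $0$. For $m=2$, the image of $G_{x_2}$ is $-b^*_{1234}$, the negative of the $q$-antisymmetric tensor.
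\end{example}

\section{Reconstruction of the $\imath$canonical bases}\label{sec:all}

\subsection{Type AI}
Let $a$ be a word of length $n$. Choose integers $t_1\ge0$ and $t_{i+1}\ge t_i+n$ such that $t_i$ has the same parity as the number of letters $i$ in $a$. Put
\begin{equation}\label{eq:dataI}
c=1^{t_1}2^{t_2}\cdots m^{t_m},\qquad \widehat a=ac,\qquad r=0.
\end{equation}
The word $\widehat a$ is admissible.

\subsection{Type AII}
In this type an arbitrary word need not be a prefix of an admissible word, so one more step is required. Brackets are now matched for all odd $i$ simultaneously.

Given a word $a$ of length $n$, put $c'=2^n4^n\cdots(2m)^n$ and $b=ac'$. Then $b$ has no unmatched odd letter. Let $r_j$ be the number of unmatched letters $2j$ in $b$. Let $b^+$ be obtained by replacing each of them with $2j-1$; the matched pairs do not change. Put
\[
c^{\mathrm{ev}}=2^{r_1}4^{r_2}\cdots(2m)^{r_m},\qquad c^{\mathrm{odd}}=1^{r_1}3^{r_2}\cdots(2m-1)^{r_m},\qquad f=b^+c^{\mathrm{ev}}.
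\]
All letters of $f$ are matched. Let $t$ be the length of $f$, and let $c''=(1\,2)^t(3\,4)^{2t}\cdots(2m-1\ \,2m)^{mt}$. Finally, put
\begin{equation}\label{eq:dataII}
c=c'c^{\mathrm{odd}}c'',\qquad \widehat a=fc'',\qquad r=r_1+\cdots+r_m.
\end{equation}
The word $\widehat a$ is admissible. Indeed, the conditions for odd $i$ are clear. Reading from the right, one meets $(j+1)t$ letters $2j+1$ before the first letter $2j$, and there are at most $jt+t$ letters $2j$ in all.

\begin{lemma}\label{lem:bend}
We have $b^*_{\widehat a}|_{c^{\mathrm{odd}}c''}=(-q)^r\,b_b^*$.
\end{lemma}

\begin{proof}
Let $\U_\bullet$ be generated by $E_i,F_i,K_i^{\pm1}$ for odd $i$. We now let $\tau_w$ denote the tensor obtained from $v_w$ by inserting cups for all odd $i$. These $i$ involve disjoint pairs of letters, so \eqref{eq:tau} and Lemma~\ref{lem:TL} apply to all of them at once.

Put $\xi=b^*_{\widehat a}|_{c''}$. By Lemma~\ref{lem:crit}(2) we have $\xi=b_f^*$. The vector $b^*_{\widehat a}$ is invariant by Theorem~\ref{thm:inv}. So $\xi$ is killed by $E_i$ for odd $i$, by Lemma~\ref{lem:crit}(3). It is fixed by $K_i$ for odd $i$, because $b^*_{\widehat a}$ and $v_{c''}$ are. Therefore $\xi$ is $\U_\bullet$-invariant. By Lemma~\ref{lem:TL} and \eqref{eq:tau},
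\[
\xi=\sum_w\gamma_w\tau_w,\qquad \gamma_w\in\delta_{w,f}+q\Z[q],
\]
where $w$ runs over the words in which all letters are matched.

Suppose that $\tau_w|_{c^{\mathrm{ev}}}$ or $\tau_w|_{c^{\mathrm{odd}}}$ is nonzero. Then the last $r$ letters of $w$ belong to the same pairs $\{2j-1,2j\}$ as the corresponding letters of $c^{\mathrm{ev}}$. None of them is odd. Otherwise a whole cup would lie in the last $r$ positions, and every word of $\tau_w$ would have both an odd and an even letter there. Thus $w=uc^{\mathrm{ev}}$, where $u$ has exactly $r_j$ unmatched letters $2j-1$ and no unmatched even letter.

Let $u^-$ be obtained from $u$ by replacing each unmatched $2j-1$ with $2j$. Put $F=\prod_jF_{2j-1}^{(r_j)}$. From the definition of $\omega_i$ and the identity $F_i^{(s)}v_i^{\otimes s}=v_{i+1}^{\otimes s}$, we get
\[
\tau_w|_{c^{\mathrm{ev}}}=\tau_u,\qquad \tau_w|_{c^{\mathrm{odd}}}=(-q)^r\tau_{u^-}=(-q)^rF\tau_u.
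\]
Summing over $w$ and using $\xi|_{c^{\mathrm{ev}}}=b^*_{b^+}$, we obtain
\[
(-q)^{-r}\xi|_{c^{\mathrm{odd}}}=Fb^*_{b^+}=\sum_u\gamma_{uc^{\mathrm{ev}}}\,\tau_{u^-}.
\]
The middle expression is $\ipsi$-fixed, since $\ipsi$ commutes with $F$. The right side lies in $v_b+q\LL$, since $(b^+)^-=b$. By Lemma~\ref{lem:crit}(1), this vector is $b_b^*$.
\end{proof}

\subsection{The reconstruction theorem}

\begin{theorem}\label{thm:all}
Let $a$ be any word. Define $\widehat a$, $c$ and $r$ by \eqref{eq:dataI} in type AI and by \eqref{eq:dataII} in type AII. Let $2k$ be the length of $\widehat a$. There is a unique $x\in X_k$ such that $\mathbf v\cdot G_x$ is nonzero with leading word $\widehat a$. The coefficient of that word is the sign $\varepsilon_x$, and
\[
b_a^*=\varepsilon_x(-q)^{-r}\,(\mathbf v\cdot G_x)|_c.
\]
\end{theorem}

\begin{proof}
Since $\widehat a$ is admissible, Theorem~\ref{thm:inv} provides a unique such $x$, and $\mathbf v\cdot G_x=\varepsilon_xb^*_{\widehat a}$. In type AI the formula follows from Lemma~\ref{lem:crit}(2). In type AII, Lemma~\ref{lem:bend} gives $b^*_{\widehat a}|_c=(-q)^rb^*_{ac'}|_{c'}$, and we apply Lemma~\ref{lem:crit}(2) again.
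\end{proof}

The right side of the formula involves only the bases of the $q$-Brauer algebra and the action in Proposition~\ref{prop:CS}. The map $\ipsi$ is the antilinear map fixing all of these vectors. Thus $\ipsi$ and the $\imath$canonical basis of $\V^{\otimes n}$ are recovered without the quasi $K$-matrix.

\begin{example}
Shorter completions can often be used. In Example~\ref{ex:k2}(1), evaluating the last factors gives
\[
b^*_{222}=(\mathbf v\cdot G_{x_0})|_2=v_{222}-qv_{112},\qquad b^*_{12}=(\mathbf v\cdot G_{x_2})|_{12}=v_{12}-qv_{21}.
\]
\end{example}

\section{Kazhdan-Lusztig-Vogan polynomials}\label{sec:KLV}

\subsection{Recovering the basis of the $q$-Brauer algebra}
Assume that $m\ge k$. Given $y\in X_k$, number its arcs $1,\dots,k$ in the order of their left ends, and put $j_t=m+1-t$. Define a word $\mathbf u(y)$ by writing two letters at the left and right ends of arc $t$: the letters $j_t,j_t$ in type AI, and the letters $2j_t-1,2j_t$ in type AII.

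\begin{theorem}\label{thm:conv}
For $m\ge k$ and $x,y\in X_k$, we have
\[
g_{y,x}=\varepsilon_x\,\kappa^{-k(k-1)/2}\,\big(b^*_{\ba(x)},v_{\mathbf u(y)}\big).
\]
\end{theorem}

\begin{proof}
Define $\mathbf u(y)$ in the same way for any sequence $m\ge j_1>\cdots>j_k\ge1$. We claim that
\[
\big(\Phi(m_x),v_{\mathbf u(y)}\big)=\delta_{xy}\prod_t\kappa^{m-j_t}.
\]
We use \eqref{eq:rec}. The operator $H_2\cdots H_{j-1}$ preserves the first letter and the multiset of all letters. Hence only the leading word of the term $\kappa^{m-j_1}\theta_{j_1}$ of $\iota$ can contribute. Its second letter is larger than every letter in a contributing word of $\Phi(m_{x'})$. By \eqref{eq:H}, the operator simply moves this letter to position $j$.

The coefficient therefore vanishes unless $\{1,j\}$ is an arc of $y$. In that case it equals $\kappa^{m-j_1}(\Phi(m_{x'}),v_{\mathbf u(y')})$, where $\mathbf u(y')$ is formed from $j_2,\dots,j_k$. The claim follows by induction on $k$.

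Now take $j_t=m+1-t$, expand $G_x$ in the standard basis, and apply Theorem~\ref{thm:inv}.
\end{proof}

\subsection{Geometric interpretation}
We recall the results of Lusztig and Vogan \cite[Theorems 1.10--1.12, Lemma 3.5]{LV83}. Let $K$ be a symmetric subgroup of a connected reductive group. The irreducible equivariant local systems $\gamma$ on the $K$-orbits of the flag variety form a basis of a module over the Hecke algebra with relations $(T_i-u)(T_i+1)=0$. Let $d(\gamma)$ be the dimension of the orbit of $\gamma$. Verdier duality gives a compatible bar involution, which is unitriangular with respect to the basis $u^{-d(\gamma)/2}\gamma$. The elements
\[
u^{-d(\gamma)/2}\sum_\delta P_{\delta,\gamma}(u)\,\delta
\]
are bar invariant. The Kazhdan-Lusztig-Vogan polynomials $P_{\delta,\gamma}$ record the stalks of the intersection cohomology complex of $\gamma$. They satisfy $\deg P_{\delta,\gamma}<(d(\gamma)-d(\delta))/2$ for $\delta\ne\gamma$. We use two cases, and we regard the modules as right modules.

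First let $K=Sp_{2k}\subset GL_{2k}$. The orbits are indexed by $X_k$, and they carry only trivial local systems. The orbit $x$ has codimension $\ell(x)$. The simple root $i$ is compact imaginary for $x$ if $xs_i=x$, and it is complex otherwise \cite[\S10]{RS90}. Denote the polynomials by $P^{Sp}_{y,x}$.

Next let $K\subset PGL_{2k}$ be the full centralizer of the image of $\mathrm{diag}(I_k,-I_k)$. Its identity component $K^\circ$ is the image of $GL_k\times GL_k$ and has index two. The $K^\circ$-orbits have connected stabilizers. They are indexed by clans, that is, by partial matchings in which the unmatched points carry equally many signs $+$ and $-$ \cite{Ya97}. The other component of $K$ reverses all signs.

Thus the $K^\circ$-orbits which are $K$-stable are indexed by $X_k$. The dimension of the orbit $x$ is $\ell(x)$ plus a constant. It carries two $K$-equivariant local systems: the trivial one $\gamma_x$, and its twist $\gamma_x'$ by the nontrivial character $\chi$ of $K/K^\circ$. Every other $K$-orbit carries only one. Put
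\[
P^+_{y,x}=P_{\gamma_y,\gamma_x},\qquad P^-_{y,x}=P_{\gamma'_y,\gamma_x}.
\]

\begin{theorem}\label{thm:KLV}
\begin{enumerate}
\item In type AI we have, for all $x,x'\in X_k$,
\[
\sum_y g_{y,x}\,q^{\ell(y)-\ell(x')}P^{Sp}_{y,x'}(q^{-2})=\delta_{x,x'}.
\]
\item In type AII we have
\[
g_{y,x}=p^{\ell(y)-\ell(x)}\big(P^+_{y,x}(p^2)-P^-_{y,x}(p^2)\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $u=q^2$ and $H_i=q^{-1}T_i$, and let $n_x$ be the normalized basis of the Lusztig-Vogan module. The action on the $n_x$ is given by \eqref{eq:act} with the two inequalities interchanged. The bar-invariant basis is
\[
N_{x'}=\sum_yq^{\ell(x')-\ell(y)}P^{Sp}_{y,x'}(q^2)\,n_y.
\]
Define a pairing, linear in the first variable and antilinear in the second, by $\langle m_x,n_y\rangle=\delta_{xy}$. The matrix of $H_i$ on the $n_x$ is symmetric, and it is the bar conjugate of the matrix of $H_i^{-1}$ on the $m_x$. Hence $\langle\xi H_i,\eta H_i\rangle=\langle\xi,\eta\rangle$.

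The pairing $\overline{\langle\overline\xi,\overline\eta\rangle}$ has the same invariance. The two pairings agree for $\xi=m_{x_0}$, because $m_{x_0}$ is bar invariant and $x_0$ is the open orbit. As $m_{x_0}$ generates $M_k$, they coincide. Therefore $\langle G_x,N_{x'}\rangle$ is bar invariant. It lies in $\delta_{x,x'}+q\Z[q]$, so it equals $\delta_{x,x'}$.

(2) Put $u=p^2$ and $H_i=p^{-1}T_i$. Twisting by $\chi$ commutes with the Hecke action and with duality. Its $(-1)$-eigenspace has the basis
\[
\widetilde m_x=p^{-d(\gamma_x)}(\gamma_x-\gamma_x')\qquad(x\in X_k).
\]
If $xs_i\ne x$, the simple root $i$ is complex for $x$, and $H_i$ acts on $\widetilde m_x$ by the first two formulas in \eqref{eq:act}.

If $xs_i=x$, the root is real. The two $K^\circ$-orbits obtained by replacing the arc $\{i,i+1\}$ with $+-$ and with $-+$ form a single $K$-orbit. Let $\delta$ be its local system. Then
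\[
\gamma_xT_i=(u-1)\gamma_x-\gamma_x'+(u-1)\delta,
\]
and the same formula holds with $\gamma_x$ and $\gamma'_x$ interchanged. Subtracting gives $\widetilde m_xH_i=p\,\widetilde m_x$.

So $m_x\mapsto\widetilde m_x$ is a Hecke isomorphism from $M_k$ onto the eigenspace. The vector $\widetilde m_{x_0}$ is bar invariant by triangularity, since $x_0$ has the smallest dimension. As it generates the eigenspace, the isomorphism respects the bar involutions.

The difference of the bar-invariant elements attached to $\gamma_x$ and $\gamma_x'$ is
\[
\sum_yp^{\ell(y)-\ell(x)}\big(P^+_{y,x}(p^2)-P^-_{y,x}(p^2)\big)\widetilde m_y.
\]
Its diagonal coefficient is $1$, and its other coefficients lie in $p^{-1}\Z[p^{-1}]=q\Z[q]$. Hence it is the image of $G_x$.
\end{proof}

\begin{remark}
By Theorems~\ref{thm:conv} and \ref{thm:KLV}(1), the inverse Kazhdan-Lusztig-Vogan matrix of $(GL_{2k},Sp_{2k})$ is a submatrix of the dual $\imath$canonical basis matrix of type AI, up to the factors $\varepsilon_x\kappa^{k(k-1)/2}$. In type AII, the polynomial $P^+_{y,x}-P^-_{y,x}$ is the graded trace, on an intersection cohomology stalk, of the symmetry which exchanges the two factors of $GL_k\times GL_k$. In the other direction, Theorem~\ref{thm:all} expresses all coefficients of the dual $\imath$canonical bases of both types in terms of these polynomials and the explicit tensors \eqref{eq:rec}.
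\end{remark}

\end{document}
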